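\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vscale=0.76]{geometry}

\title{Linear representations of the infinitesimal Birman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
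\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Proj{\mathbb{P}}
\newcommand\LL{\mathbb{L}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fj{\mathfrak{j}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fq{\mathfrak{q}}
\newcommand\Span[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
The leading terms of Day and Putman's generators for the kernel of the Birman exact
sequence for $\Aut(F_n)$ are derivations of a free Lie algebra.  We determine the
irreducible finite-dimensional representations of the free Lie algebra that are
invariant under these derivations.  If there are at least two non-boundary generators,
they are exactly the representations that kill the capped boundary generators.  We also
prove that in rank at least three, the inner derivations have solvable image in every
finite-dimensional representation of the Lie algebra generated by the image of the
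Johnson homomorphism.  These are Lie algebra versions of the
Formanek--Zelmanov--Lubotzky conjecture, and both are sharp in the rank.  They imply a
version of the baby Wiegold conjecture for free Lie rings.  The proofs apply the
semisimplicity of graded nearby cycles to the flat connection that describes
point-pushing.
\end{abstract}

\section{Introduction}
\label{section:introduction}

The Birman exact sequence makes a surface group into a normal subgroup of a mapping
class group, just as inner automorphisms make a free group $F_N$ into a normal subgroup
of $\Aut(F_N)$.  In either case, a linear representation of the large group restricts to
a representation of the normal subgroup whose isomorphism class is fixed by the large
group.  Surface groups have many such representations with large image
\cite{KoberdaSantharoubane}.  For free groups the expectation is the opposite.
Formanek and Procesi \cite{FormanekProcesi} proved that $\Aut(F_N)$ is not linear for
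$N\geq 3$, and the Formanek--Zelmanov--Lubotzky conjecture asserts that the inner
automorphisms have virtually solvable image in each of its linear representations (see
\cite{Lubotzky, Gelander}).  This paper treats the corresponding question for the Lie
algebras attached to $\Aut(F_N)$ by the Johnson homomorphism and to the Birman exact
sequence of Day and Putman \cite{DayPutman}.

\paragraph{The Birman kernel.}
Let $F_{n,k,l}$ be free on the disjoint union of
\[X=\{x_1,\ldots,x_n\},\qquad Y=\{y_1,\ldots,y_k\},\qquad Z=\{z_1,\ldots,z_l\},\]
and let $\mathcal{A}_{n,k,l}$ be the group of automorphisms of $F_{n,k,l}$ that preserve
the conjugacy class of each element of $Y\cup Z$.  These elements play the role of
boundary components.  Capping off the ones in $Y$ gives an exact sequence
\[1\longrightarrow \mathcal{K}_{n,k,l}\longrightarrow \mathcal{A}_{n,k,l}
\longrightarrow \mathcal{A}_{n,0,l}\longrightarrow 1.\]
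By \cite{DayPutman}, three kinds of automorphisms suffice to generate
$\mathcal{K}_{n,k,l}$.  They multiply an element of $X$ by an element of $Y$, conjugate
an element of $Z$ by an element of $Y$, or conjugate an element of $Y$ by another
generator.

\paragraph{Its leading terms.}
Let $L_{n,k,l}$ be the free complex Lie algebra on $X\cup Y\cup Z$.  For a generator $v$
and an element $w$ of $L_{n,k,l}$, define derivations $M_{v,w}$ and $C_{v,w}$ by
\[M_{v,w}(v)=w\qquad\text{and}\qquad C_{v,w}(v)=[w,v],\]
with all other generators sent to $0$.  The \emph{infinitesimal Birman kernel}
$\fk_{n,k,l}$ is the Lie algebra of derivations generated by
\begin{gather*}
M_{x,y}\quad (x\in X,\ y\in Y),\qquad\qquad C_{z,y}\quad (z\in Z,\ y\in Y),\\
C_{y,v}\quad (y\in Y,\ v\in X\cup Y\cup Z,\ v\neq y).
\end{gather*}
Up to sign, these are the leading terms of the generators of $\mathcal{K}_{n,k,l}$ with
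respect to the lower central series of $F_{n,k,l}$.

\paragraph{Invariant representations.}
Let $\delta$ be a derivation of a Lie algebra $L$.  Call a representation
$\rho\colon L\to\End(V)$ \emph{invariant under $\delta$} if there is some $D\in\End(V)$
with
\[\rho(\delta w)=[D,\rho(w)]\qquad (w\in L).\]
For instance, if $\fk$ is a Lie algebra of derivations of $L$, then the restriction to
$L$ of a representation of $L\rtimes\fk$ is invariant under every element of $\fk$.

A representation of $L_{n,k,l}$ that kills $Y$ is invariant under $\fk_{n,k,l}$, with
$D=0$.  Our first theorem says that there are no other irreducible examples.

\begin{maintheorem}
\label{maintheorem:birman}
Assume that $n\geq 2$, and let $\rho$ be a finite-dimensional complex representation of
$L_{n,k,l}$ that is invariant under $\fk_{n,k,l}$.  Then every composition factor of
$\rho$ factors through $L_{n,0,l}$.  In particular, the ideal generated by $Y$ acts
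nilpotently in every finite-dimensional representation of $L_{n,k,l}\rtimes\fk_{n,k,l}$.
\end{maintheorem}

\begin{remark}
The bound on $n$ is sharp whenever $k\geq 1$.  For $n=0$, every one-dimensional
representation is invariant.  For $n=1$, give the plane $E$ spanned by $x_1$ and $y_1$ a
symplectic form $(\cdot,\cdot)$, and let $a\in E$ act on $\C e\oplus E$ by
\[a\cdot e=a\qquad\text{and}\qquad a\cdot b=(a,b)\,e\quad (b\in E).\]
Let the other generators act by $0$.  This representation is irreducible and $y_1$ acts
nontrivially.  It is invariant under $M_{x_1,y_1}$ because the construction is
$\SL(E)$-equivariant, and under $C_{y_1,x_1}$ with $D=\rho(x_1)$.  For the remaining
generators of $\fk_{1,k,l}$ one can take $D=0$.
\end{remark}

\paragraph{The Johnson Lie algebra.}
Let $L_N$ be the free Lie algebra on $H=H_1(F_N;\C)$.  The Johnson homomorphism of the
Torelli subgroup $\IA_N$ of $\Aut(F_N)$ takes values in $\Hom(H,\bigwedge^2H)$, and its
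image spans this space.  View $\Hom(H,\bigwedge^2H)$ as the space of derivations of $L_N$
of degree one, and let $\fj_N$ be the Lie algebra that it generates.  The inner
derivations form an ideal of $\fj_N$.

\begin{maintheorem}
\label{maintheorem:johnson}
Assume that $N\geq 3$.  If a finite-dimensional complex representation of $L_N$ is
invariant under $\fj_N$, then its composition factors are one-dimensional.  In
particular, the inner derivations have solvable image in every finite-dimensional
representation of $\fj_N$.
\end{maintheorem}

This is also sharp.  The algebra $\fj_2$ consists of inner derivations, so every
representation of $L_2$ is invariant under it.

\paragraph{Characteristic quotients.}
The baby Wiegold conjecture \cite{Lubotzky} says that for $N\geq 3$ no finite simple
group is a quotient of $F_N$ by a characteristic subgroup.  Theorem
\ref{maintheorem:birman} gives the following analogue for Lie rings.

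\begin{maintheorem}
\label{maintheorem:characteristic}
For $N\geq 3$ and $d\geq 1$, there is some $p_0$ with the following property.  Let
$p>p_0$ be prime and let $\fq$ be a Lie algebra over $\F_p$ of dimension at most $d$.  If
$\fq$ is the quotient of the free Lie ring of rank $N$ by a characteristic ideal, then
$\fq$ is nilpotent.
\end{maintheorem}

\paragraph{Comment about the proofs.}
A one-line trace computation shows that certain proper free factors of the free Lie
algebra have solvable image.  This is the counterpart of the Formanek--Procesi argument.
The difficulty is in passing to the whole algebra, since an irreducible set of matrices
can have all of its proper subsets strictly triangularizable.

We do this geometrically.  View the generators as residues at the punctures of a sphere
and move one of the punctures.  Invariance under the infinitesimal point-pushing
derivations says that the resulting connection on a complex surface is flat.  When the
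moving puncture goes to infinity, the sphere breaks into two pieces.  Each piece comes
with a weight filtration on the representation that is preserved by the generators on
that piece.  If both pieces have solvable image, then the semisimplicity of graded nearby
cycles forces the two filtrations to agree, and irreducibility makes them trivial.

\begin{remark}
Our theorems concern Lie algebras, and they stop short of two natural questions about the
groups.  We do not prove the analogue of Theorem \ref{maintheorem:birman} for the group
$\mathcal{K}_{n,k,l}$, since our proof rescales the generators.  We also do not decide
whether the pure symmetric automorphism groups $\mathcal{A}_{0,k,l}$ with $k+l\geq 3$ are
linear (see \cite{Bardakov}).
\end{remark}

\paragraph{Prior results.}
The closest work is on the group side.  The recent paper \cite{BabyWiegold} studies
linear representations of $\Aut(F_N)$ and proves that for $N\geq 3$ and a fixed Lie type,
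only finitely many of the corresponding simple groups over prime fields are
characteristic quotients of $F_N$.  Chen, Lubotzky and Tiep \cite{ChenLubotzkyTiep} showed
that the baby Wiegold conjecture fails for $N=2$.  We do not use these results, and we do
not know how to deduce ours from them.

The connection that we use is of Knizhnik--Zamolodchikov type, and its flatness amounts
to the infinitesimal braid relations \cite{Kohno}.  The principle that a semisimple local
system is controlled by its behavior on the components of a degenerate fiber comes from
work on the Shafarevich conjecture; see Lasell--Ramachandran \cite{LasellRamachandran}.
Bakker, Brunebarbe and Tsimerman \cite{BBT} use graded nearby cycles in that setting.
Proposition \ref{proposition:crossing} below is a weak form of the relative weight
filtration theorems of Cattani--Kaplan \cite{CattaniKaplan} and Mochizuki
\cite{Mochizuki}.  We include a proof so that Theorem \ref{theorem:kashiwara} is our only
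deep input.

\paragraph{Outline and conventions.}
In \S\ref{section:traces} we describe invariance in terms of traces.  In
\S\ref{section:weights} we collect what we need about local systems and weight
filtrations.  The main step is in \S\ref{section:pushing}, where we study the
point-pushing connection.  The three theorems are proved in \S\ref{section:proofs}.

All representations are finite-dimensional and complex.  We write $\Span{S}$ for the Lie
algebra generated by a set $S$.  Representations and derivations of a free Lie algebra
$L$ are extended without comment to its enveloping algebra $U(L)$, which is the free
associative algebra on the same generators.

\section{Invariance and traces}
\label{section:traces}

In this section $L$ is a free Lie algebra of finite rank.  We will use the following
standard fact.  If $A\subset\End(V)$ is a unital subalgebra, then an element $a\in A$ acts
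as zero on all composition factors of the $A$-module $V$ if and only if $\tr(ab)=0$ for
all $b\in A$.

\begin{lemma}
\label{lemma:trace}
Let $\rho$ be a representation of $L$ and let $\delta$ be a derivation of $L$.  If $\rho$
is invariant under $\delta$, then
\begin{equation}
\label{eqn:traceinvariance}
\tr\rho(\delta f)=0\qquad (f\in U(L)).
\end{equation}
Conversely, if \eqref{eqn:traceinvariance} holds, then every composition factor of $\rho$
is invariant under $\delta$.
\end{lemma}

\begin{proof}
The first assertion holds because $\rho(\delta f)=[D,\rho(f)]$ is a commutator.  For the
second, we may assume that $\rho$ is semisimple.  Its kernel $J\subset U(L)$ then consists
of those $f$ with $\tr\rho(fg)=0$ for all $g$.  By \eqref{eqn:traceinvariance} we have
$\tr\rho((\delta f)g)=-\tr\rho(f\,\delta g)$, so $\delta J\subset J$.  Thus $\delta$
descends to a derivation of the semisimple algebra $\rho(U(L))$.  Such a derivation is
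inner, so it is induced by some $D\in\rho(U(L))$.  This $D$ preserves every irreducible
summand.
\end{proof}

The next lemma is our source of solvable subalgebras.

\begin{lemma}
\label{lemma:radical}
Let $\rho\colon L\to\End(V)$ be invariant under $\delta$, and let $\fa\subset L$ be a
subalgebra with $\delta(\fa)=0$.  If $w\in L$ satisfies $\delta w\in\fa$, then $\delta w$
acts as zero on all composition factors of the $\fa$-module $V$.
\end{lemma}

\begin{proof}
The operator $D$ commutes with each $b\in\rho(U(\fa))$, so
\[\tr(\rho(\delta w)\,b)=\tr([D,\rho(w)]\,b)=\tr([D,\rho(w)b])=0.\qedhere\]
\end{proof}

Finally, we show how to degenerate a representation.  Fix a free generating set
$p_1,\ldots,p_m,y$ for $L$.  For a word $w$ in these letters, let $a(w)$ be the number of
occurrences of $y$ and let $b(w)$ be the number of occurrences of the other letters.  This
defines a bigrading on $U(L)$.

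\begin{lemma}
\label{lemma:degenerate}
Let $\rho$ be a semisimple representation of $L$ with $\rho(y)\neq 0$.  There is then an
irreducible representation $\rho'$ of $L$ with the following properties.
\begin{enumerate}
\item We have $\rho'(y)\neq 0$.
\item The subalgebra $\Span{p_1,\ldots,p_m}$ acts nilpotently in $\rho'$.
\item If $\delta$ is a bihomogeneous derivation and $\rho$ is invariant under $\delta$,
then so is $\rho'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the underlying space of $\rho$, and let $R$ be the algebra of
$\GL(V)$-invariant polynomial functions on $\End(V)^{m+1}$.  By Procesi \cite{Procesi},
the traces of finitely many words $w_1,\ldots,w_s$ generate $R$, and each point of
$\Spec R$ comes from a semisimple representation.  The trace of an arbitrary word is a
bihomogeneous polynomial in the traces of the $w_i$.

Since $\rho$ is semisimple and $\rho(y)\neq 0$, some word involving $y$ has nonzero trace.
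Hence there is an $i$ with $a(w_i)>0$ and $\tr\rho(w_i)\neq 0$.  Write the minimum of
$b(w_i)/a(w_i)$ over all such $i$ as $\alpha/\beta$, where $\alpha\geq 0$ and $\beta>0$
are integers, and define
\[\wt(w)=\beta\, b(w)-\alpha\, a(w).\]
Every $w_i$ with nonzero trace has nonnegative weight, so the same is true of every word
with nonzero trace.

For $t\neq 0$, define $\rho_t$ by $\rho_t(p_j)=t^{\beta}\rho(p_j)$ and
$\rho_t(y)=t^{-\alpha}\rho(y)$.  Then $\tr\rho_t(w)=t^{\wt(w)}\tr\rho(w)$, so the image
of $\rho_t$ in $\Spec R$ has a limit as $t\to 0$.  This limit is a semisimple
representation $\rho_0$ with
\[\tr\rho_0(w)=\begin{cases}\tr\rho(w)&\text{if $\wt(w)=0$,}\\
0&\text{otherwise.}\end{cases}\]
A word realizing the minimum shows that $\rho_0(y)\neq 0$.  Every nonempty word in the
$p_j$ has positive weight and hence has trace zero in $\rho_0$, so
$\Span{p_1,\ldots,p_m}$ acts nilpotently.  For bihomogeneous $\delta$, condition
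\eqref{eqn:traceinvariance} passes from $\rho$ to $\rho_0$.  By Lemma \ref{lemma:trace},
we can take for $\rho'$ any irreducible summand of $\rho_0$ on which $y$ is nonzero.
\end{proof}

\section{Local systems and weight filtrations}
\label{section:weights}

In \S\ref{section:fuchsian} we compare the monodromy of a Fuchsian system with its
residues.  In \S\ref{section:nearby} we state the semisimplicity theorem for nearby
cycles, and in \S\ref{section:crossing} we apply it at a point where two divisors cross.

\subsection{Fuchsian systems}
\label{section:fuchsian}

Let $c_1,\ldots,c_s\in\C$ be distinct and let $A_1,\ldots,A_s\in\End(V)$.  The associated
\emph{Fuchsian system} is the connection $d+\sum A_i\,dz/(z-c_i)$ on the trivial bundle
over $\Proj^1$ with fiber $V$.  Its residue at infinity is $A_\infty=-\sum A_i$.  The
following lemma is well known.

\begin{lemma}
\label{lemma:fuchsian}
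Assume that the additive group generated by the eigenvalues of
$A_1,\ldots,A_s,A_\infty$ contains no nonzero integer.  Then the sub-local systems of the
local system of flat sections are exactly those given by subspaces of $V$ that are
preserved by all the $A_i$.  In particular, this local system is irreducible
(respectively, semisimple) if and only if the action of the $A_i$ on $V$ is.
\end{lemma}

\begin{proof}
An invariant subspace clearly gives a sub-local system.  Conversely, since the
singularities are regular, a sub-local system spans an algebraic flat subbundle away from
the singular points \cite{Deligne}.  Extend it to a subbundle $\mathcal{G}$ of the trivial
bundle on $\Proj^1$.  The logarithmic connection preserves $\mathcal{G}$, and
$-\deg\mathcal{G}$ is the sum of the traces of its residues on $\mathcal{G}$.  This is
both an integer and a sum of eigenvalues of the $A_i$ and $A_\infty$, so it is $0$.  A
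subbundle of degree $0$ of a trivial bundle on $\Proj^1$ is constant, and its fiber is
preserved by the residues.
\end{proof}

\subsection{Nearby cycles}
\label{section:nearby}

Let $N$ be a nilpotent endomorphism of a vector space or of a perverse sheaf.  Its
\emph{weight filtration} $W(N)$ is the unique finite increasing filtration such that
$NW_i\subset W_{i-2}$ for all $i$ and $N^i\colon\Gr_i\to\Gr_{-i}$ is an isomorphism for
$i\geq 0$.  It is preserved by every endomorphism that commutes with $N$, it does not
change when $N$ is rescaled, and exact functors carry weight filtrations to weight
filtrations.

The following was conjectured by Kashiwara.  It was proved by Mochizuki
\cite{Mochizuki}, extending work of Sabbah \cite{Sabbah}.  Drinfeld \cite{Drinfeld} gave
another proof assuming a conjecture of de Jong, which was then established by
B\"ockle--Khare \cite{BockleKhare} and Gaitsgory \cite{Gaitsgory} in the cases needed.

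\begin{theorem}
\label{theorem:kashiwara}
Let $\mathcal{M}$ be a semisimple perverse sheaf with complex coefficients on a complex
algebraic variety, and let $f$ be a regular function on that variety.  Let $N$ be the
logarithm of the unipotent part of the monodromy of the nearby cycles
$\Psi_f\mathcal{M}$.  Then the perverse sheaf $\Gr^{W(N)}\Psi_f\mathcal{M}$ is semisimple.
\end{theorem}

\subsection{Two weight filtrations at a crossing}
\label{section:crossing}

Let $\Omega$ be a Zariski open neighborhood of the origin in $\C^2$, with coordinates
$t_1$ and $t_2$, and set $\Omega^*=\Omega\setminus\{t_1t_2=0\}$.  Consider a local system
$\LL$ on $\Omega^*$.  The fiber $V$ of $\LL$ at a point near the origin carries commuting
monodromy operators $T_1$ and $T_2$, where $T_i$ comes from a loop around $\{t_i=0\}$.
Let $N_i$ be the logarithm of the unipotent part of $T_i$.

\begin{proposition}
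\label{proposition:crossing}
Assume that $\LL$ is semisimple, that $N_2$ acts as zero on $\Gr^{W(N_1)}V$, and that
$N_1$ acts as zero on $\Gr^{W(N_2)}V$.  Then $W(N_1)=W(N_2)$.
\end{proposition}

\begin{proof}
By hypothesis $N_2$ lowers $W(N_1)$ by one step.  We first show that it lowers it by two.

It is enough to check this on each joint generalized eigenspace $V_0$ of $T_1$ and $T_2$.
Tensoring $\LL$ with the rank one local system of a multivalued function
$t_1^{a_1}t_2^{a_2}$ changes neither its semisimplicity nor the $N_i$.  We can therefore
assume that $T_1$ and $T_2$ are unipotent on $V_0$.

Let $\mathcal{M}$ be the intermediate extension of $\LL[2]$ to $\Omega$, which is a
semisimple perverse sheaf.  Let $\mathcal{P}$ be the unipotent part of
$\Psi_{t_1}\mathcal{M}$.  This is a perverse sheaf on the curve $\{t_1=0\}$ with a
nilpotent endomorphism $N$.  For a perverse sheaf on this curve, write $\psi$ and $\phi$
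for the unipotent nearby and vanishing cycles at $t_2=0$.  These are exact functors to
vector spaces, related by maps $\can\colon\psi\to\phi$ and $\var\colon\phi\to\psi$.  The
standard description of intermediate extensions across normal crossing divisors (see
\cite{GGM} and \cite[\S 3]{Saito}) gives
\[\psi\mathcal{P}=V_0,\qquad \phi\mathcal{P}=N_2V_0,\qquad \can=N_2,\qquad
\var=\text{inclusion},\]
and $N$ acts on both spaces as $N_1$.  Give each of the two spaces the weight filtration
of its own endomorphism $N_1$.  By exactness, their associated graded spaces are
$\psi\mathcal{Q}$ and $\phi\mathcal{Q}$, where $\mathcal{Q}=\Gr^{W(N)}\mathcal{P}$.

By Theorem \ref{theorem:kashiwara}, the perverse sheaf $\mathcal{Q}$ is semisimple.  It is
thus a direct sum of intermediate extensions of local systems, for which $\can$ is
surjective and $\var$ is injective, and of skyscraper sheaves, for which $\psi=0$.  It
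follows that
\[\phi\mathcal{Q}=\Image(\can)\oplus\Ker(\var).\]
On $\psi\mathcal{Q}$, the composition $\var\circ\can$ is the map induced by $N_2$, which
is zero.  Hence $\Image(\can)\subset\Ker(\var)$, and the above decomposition forces both
$\can$ and $\var$ to vanish for $\mathcal{Q}$.  In other words, each of the two maps
\[V_0\xrightarrow{\ N_2\ }N_2V_0\hookrightarrow V_0\]
lowers the weight filtration by one step.  Their composition lowers it by two, as claimed.

By symmetry, $N_1$ lowers $W(N_2)$ by two steps.  Every linear combination
$c_1N_1+c_2N_2$ therefore lowers both filtrations by two steps.  For each of the two
filtrations, the condition that the powers of $c_1N_1+c_2N_2$ induce isomorphisms
$\Gr_i\to\Gr_{-i}$ is a nonempty Zariski open condition on $(c_1,c_2)$.  For generic
$(c_1,c_2)$ we conclude that $W(N_1)=W(c_1N_1+c_2N_2)=W(N_2)$.
\end{proof}

\section{The point-pushing connection}
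\label{section:pushing}

In this section $L$ is the free Lie algebra on $p_1,\ldots,p_m,y$, and
\[p=p_1+\cdots+p_m.\]
For $1\leq j\leq m$, define the \emph{pushing derivation}
\[\beta_j=-(C_{p_j,y}+C_{y,p_j}).\]
Thus $\beta_j(p_j)=[p_j,y]$ and $\beta_j(y)=[y,p_j]$, while $\beta_j(p_i)=0$ for
$i\neq j$.  Up to sign, it is the leading term of the pure braid that pushes the puncture
$y$ around the puncture $p_j$.  The goal of this section is the following proposition.

\begin{proposition}
\label{proposition:pushing}
Let $\rho\colon L\to\End(V)$ be an irreducible representation that is invariant under
$\beta_1,\ldots,\beta_m$.  Assume that the Lie algebras $\rho(\Span{p_1,\ldots,p_m})$ and
$\rho(\Span{p,y})$ are both solvable.  Then each of them is simultaneously diagonalizable.
\end{proposition}

We construct the connection in \S\ref{section:connection} and compute its nearby cycles
in \S\ref{section:degeneration}.  The proof is completed in \S\ref{section:conclusion}.

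\subsection{Constructing the connection}
\label{section:connection}

Set $P_j=\rho(p_j)$, $P=\rho(p)$ and $Q=\rho(y)$.  Invariance under $\beta_j$ provides
$B_j\in\End(V)$ with
\begin{equation}
\label{eqn:braid}
[B_j,P_j]=[P_j,Q],\qquad [B_j,Q]=[Q,P_j],\qquad [B_j,P_i]=0\quad (i\neq j).
\end{equation}
Fix distinct nonzero numbers $a_1,\ldots,a_m\in\C$.  On the plane with coordinates
$(u,v)$, consider the closed rational $1$-form
\[\omega=\sum_{j=1}^m P_j\,\frac{du}{u-a_j}+Q\,\frac{du-dv}{u-v}
+\sum_{j=1}^m B_j\,\frac{dv}{v-a_j}.\]
Here $u$ is the position of the basepoint and $v$ is the position of the puncture $y$.
By \eqref{eqn:braid}, the coefficient of $du\wedge dv$ in $\omega\wedge\omega$ is
\[\sum_{j=1}^m[P_j,Q]\left(\frac{1}{(u-v)(v-a_j)}-\frac{1}{(u-a_j)(v-a_j)}
-\frac{1}{(u-a_j)(u-v)}\right)=0.\]
Hence $d+\hbar\omega$ is flat for every $\hbar\in\C$.

To let $v$ go to infinity, we use the coordinates $t_1=u/v$ and $t_2=1/u$.  In these
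coordinates,
\begin{align}
\omega={}&R_1\frac{dt_1}{t_1}+R_2\frac{dt_2}{t_2}+\sum_j P_j\,d\log(1-a_jt_2)\notag\\
&+Q\,d\log(1-t_1)+\sum_j B_j\,d\log(1-a_jt_1t_2),\label{eqn:omega}
\end{align}
where
\[R_1=-Q-\sum_j B_j\qquad\text{and}\qquad R_2=R_1-P.\]
The relations \eqref{eqn:braid} give
\begin{equation}
\label{eqn:commute}
[R_1,P_j]=0\quad (1\leq j\leq m)\qquad\text{and}\qquad [R_2,P]=[R_2,Q]=0.
\end{equation}

Let $\Lambda\subset\C$ be the additive group generated by the eigenvalues of
\[P_1,\ \ldots,\ P_m,\quad Q,\quad P+Q,\quad R_1,\quad R_2,\quad R_1+Q.\]
Since $\Lambda$ is countable, we can fix $\hbar\neq 0$ with $\hbar\Lambda\cap\Z=\{0\}$.
Lemma \ref{lemma:fuchsian} then applies to all of the Fuchsian systems below.  Let
$\Omega$ be the complement in the $(t_1,t_2)$-plane of the zero set of
\[(1-t_1)\prod_j(1-a_jt_2)(1-a_jt_1t_2),\]
and let $\LL$ be the local system of flat sections of $d+\hbar\omega$ on $\Omega^*$.

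\begin{lemma}
\label{lemma:irreducible}
The local system $\LL$ is irreducible.
\end{lemma}

\begin{proof}
On a generic curve $v=\text{constant}$, the connection is a Fuchsian system in the
variable $u$ with finite residues $\hbar P_1,\ldots,\hbar P_m,\hbar Q$.  These act
irreducibly on $V$, so by Lemma \ref{lemma:fuchsian} the restriction of $\LL$ to this
curve is irreducible.
\end{proof}

\subsection{The two pieces}
\label{section:degeneration}

No two eigenvalues of $\hbar R_i$ differ by a nonzero integer.  We can therefore apply the
local theory of nonresonant logarithmic connections \cite[Chapter II]{Deligne}, which
gives the following two facts.
\begin{itemize}
\item Near the origin, $d+\hbar\omega$ is holomorphically gauge equivalent to
$d+\hbar(R_1\,dt_1/t_1+R_2\,dt_2/t_2)$.  The pair $(T_1,T_2)$ is thus conjugate to the
pair of operators $\exp(-2\pi\sqrt{-1}\,\hbar R_i)$.  Up to a nonzero scalar, we may
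identify $N_i$ with the nilpotent part of $R_i$.
\item Away from the origin, the nearby cycles of $\LL$ along $\{t_i=0\}$ form the local
system of the connection obtained from $d+\hbar\omega$ by deleting the term
$\hbar R_i\,dt_i/t_i$ and setting $t_i=0$.  The monodromy acts on it as
$\exp(-2\pi\sqrt{-1}\,\hbar R_i)$.
\end{itemize}
By \eqref{eqn:omega}, the connections on $\{t_1=0\}$ and $\{t_2=0\}$ in the second fact
are the Fuchsian systems
\begin{equation}
\label{eqn:pieces}
d+\hbar\Big(R_2\frac{dt_2}{t_2}+\sum_jP_j\,d\log(1-a_jt_2)\Big)
\quad\text{and}\quad
d+\hbar\Big(R_1\frac{dt_1}{t_1}+Q\,d\log(1-t_1)\Big).
\end{equation}

\begin{lemma}
\label{lemma:pieces}
The operators $P_1,\ldots,P_m$ are simultaneously diagonalizable on $\Gr^{W(N_1)}V$, and
the operators $P$ and $Q$ are simultaneously diagonalizable on $\Gr^{W(N_2)}V$.
\end{lemma}

\begin{proof}
These operators preserve the indicated filtrations by \eqref{eqn:commute}.  By Lemma
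\ref{lemma:irreducible}, Theorem \ref{theorem:kashiwara} applies to the intermediate
extension of $\LL[2]$ and the function $t_1$.  It shows that the first system in
\eqref{eqn:pieces} induces a semisimple local system on $\Gr^{W(N_1)}V$.  By Lemma
\ref{lemma:fuchsian}, the Lie algebra
\[\Span{R_2,P_1,\ldots,P_m}=\C R_1+\Span{P_1,\ldots,P_m}\]
acts semisimply on $\Gr^{W(N_1)}V$.  It is solvable, since $R_1$ is central in it and
$\Span{P_1,\ldots,P_m}$ is solvable.  By Lie's theorem, it is diagonalizable there.

The second system in \eqref{eqn:pieces} is handled in the same way, using the function
$t_2$ and the solvable Lie algebra $\Span{R_1,Q}\subset\C R_2+\Span{P,Q}$.  We find that
$R_1$ and $Q$ are simultaneously diagonalizable on $\Gr^{W(N_2)}V$.  The operator $R_2$
commutes with both and is diagonalizable on this space.  Since $P=R_1-R_2$, the lemma
follows.
\end{proof}

\subsection{Proof of Proposition \ref{proposition:pushing}}
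\label{section:conclusion}

The operators $R_1$, $R_2$ and $P=R_1-R_2$ commute, so the nilpotent part of $P$ is
$N_1-N_2$.  By Lemma \ref{lemma:pieces}, it acts as zero on both $\Gr^{W(N_1)}V$ and
$\Gr^{W(N_2)}V$.  Since $N_i$ acts as zero on $\Gr^{W(N_i)}V$, the hypotheses of
Proposition \ref{proposition:crossing} hold.  We conclude that
\[W(N_1)=W(N_2).\]
By \eqref{eqn:commute}, the $P_j$ preserve the left hand side and $Q$ preserves the right
hand side.  This is therefore a filtration by subrepresentations of $\rho$.  As $\rho$ is
irreducible, it has only one nonzero graded piece.  Lemma \ref{lemma:pieces} is then a
statement about $V$ itself, and this statement is the proposition. \qed

\section{Proofs of the main theorems}
\label{section:proofs}

\subsection{The Birman kernel}

\begin{proof}[Proof of Theorem \ref{maintheorem:birman}]
By Lemma \ref{lemma:trace}, we may assume that $\rho$ is irreducible.  Suppose that
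$\rho(y)\neq 0$ for some $y\in Y$.  List the elements of $X\cup Y\cup Z$ other than $y$ as
$p_1,\ldots,p_m$, and let $p$ be their sum.  The defining generators of $\fk_{n,k,l}$ are
bihomogeneous, and the derivations under which a given representation is invariant form a
Lie algebra.  By Lemma \ref{lemma:degenerate}, we may therefore also assume that
$\Span{p_1,\ldots,p_m}$ acts nilpotently.

We next check that the pushing derivations lie in $\fk_{n,k,l}$.  Each $C_{y,p_j}$ is one
of the defining generators, and so is $C_{p_j,y}$ if $p_j\in Y\cup Z$.  For $x\in X$,
evaluating on the generators shows that
\[C_{x,y}=[M_{x,y},C_{y,x}].\]

Since $n\geq 2$, we can form the element
\[\delta=M_{x_1,y}-M_{x_2,y}\]
of $\fk_{n,k,l}$.  It satisfies $\delta(p)=\delta(y)=0$ and $\delta(x_1)=y$.  By Lemma
\ref{lemma:radical}, the element $y$ acts as zero on the composition factors of the
restriction of $\rho$ to $\Span{p,y}$.  These factors are thus one-dimensional.  It
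follows that $\rho(\Span{p,y})$ is solvable and that $\rho(y)$ is nilpotent.

Proposition \ref{proposition:pushing} now shows that $\rho(y)$ is diagonalizable.  Hence
$\rho(y)=0$, a contradiction.
\end{proof}

\subsection{The Johnson Lie algebra}

\begin{proof}[Proof of Theorem \ref{maintheorem:johnson}]
Let $\rho$ be invariant under $\fj_N$.  By Lemma \ref{lemma:trace}, we may assume that it
is irreducible.  Let $p_1,\ldots,p_{N-1},y$ be any basis of $H$, and let $p$ be the sum of
the $p_j$.  The pushing derivations have degree one, so they lie in $\fj_N$.

The derivation $M_{y,[p_i,p_j]}\in\fj_N$ kills $\Span{p_1,\ldots,p_{N-1}}$ and takes $y$ to
$[p_i,p_j]$.  By Lemma \ref{lemma:radical}, the $p_j$ commute on the composition factors
of the restriction of $\rho$ to this subalgebra, so its image is solvable.  Since
$N\geq 3$, we can extend $p,y$ to a basis of $H$ that contains a third element $w$.  The
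derivation taking $w$ to $[p,y]$ and the rest of this basis to $0$ has degree one.  The
same argument then shows that $\rho(\Span{p,y})$ is solvable.

By Proposition \ref{proposition:pushing}, the operators $\rho(p_1)$ and $\rho(p_2)$
commute.  Any two independent elements of $H$ can serve as $p_1$ and $p_2$.  Hence
$\rho(L_N)$ is abelian and $\rho$ is one-dimensional.
\end{proof}

\subsection{Characteristic quotients}

Fix a basis of the free Lie ring of rank $N$.  Call a derivation \emph{elementary} if it
has the form $M_{u,v}$ or $M_{v,[w,u]}$ for distinct basis elements $u,v,w$.  An
elementary derivation $\delta$ is locally nilpotent, and $\exp(\delta)$ takes each basis
element $s$ to $s+\delta(s)$.  It thus defines an automorphism of the free Lie ring over
$\Z$, which we also call elementary.  We start with a statement over $\C$.

\begin{lemma}
\label{lemma:ideal}
Assume that $N\geq 3$.  If an ideal $J\subset L_N$ of finite codimension is preserved by
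the elementary automorphisms, then $L_N/J$ is nilpotent.
\end{lemma}

\begin{proof}
If $\delta$ is elementary, then the series $\delta=\log(\exp\delta)$ is finite on each
element of $L_N$, so $\delta$ preserves $J$.  For distinct basis elements $u,v,w$, we have
\[[M_{u,v},M_{v,[w,u]}]=C_{v,w}-C_{u,w}\qquad\text{and}\qquad
\sum_{v\neq w}C_{v,w}=\ad(w).\]
It follows that every $C_{v,w}$ preserves $J$.

Choose any basis element as $y$, and use this choice to identify $L_N$ with $L_{N-1,1,0}$.
We have shown that $\fk_{N-1,1,0}$ preserves $J$.  The adjoint representation of $L_N$ on
$L_N/J$ is then invariant under each $\delta\in\fk_{N-1,1,0}$, with $D$ the map induced by
$\delta$.  By Theorem \ref{maintheorem:birman}, the element $y$ acts as zero on its
composition factors.  This holds for every basis element $y$, so $L_N/J$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:characteristic}]
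Suppose that the theorem fails.  There is then some $e\leq d$ such that for infinitely
many primes $p$ we have a non-nilpotent characteristic quotient $\fq_p$ of dimension $e$
over $\F_p$.  A nonprincipal ultraproduct of the $\fq_p$ is a Lie algebra $\fq$ of
dimension $e$ over a field of characteristic $0$.  It has the following three properties.
\begin{itemize}
\item It is not nilpotent, since a nilpotent Lie algebra of dimension $e$ has class at
most $e$.
\item It is generated by the images of the $N$ basis elements, since each $\fq_p$ is
spanned by their brackets of length at most $e$.
\item Each elementary automorphism induces an automorphism of $\fq$.
\end{itemize}
Choose a basis of $\fq$.  The structure constants, the coordinates of the $N$ generators,
and the matrices of the finitely many elementary automorphisms all lie in a finitely
generated subfield.  Embedding this subfield in $\C$, we obtain a finite-dimensional
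non-nilpotent quotient of $L_N$ whose kernel is preserved by the elementary automorphisms.
This contradicts Lemma \ref{lemma:ideal}.
\end{proof}

\end{document}
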